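\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mrm}{\mathrm}
\newcommand{\T}{\mathrm{Tr}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\pat}{\mathrm{PAT}}
\newcommand{\pk}{\mathrm{PK}}
\newcommand{\ssk}{\mathrm{SSK}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\tb}{\mathrm{TB}\pi}
\newcommand{\pkt}{\mathrm{PK}\text{-}\mathrm{Tr}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\vphi}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}

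\title{Supervaluation-Style Truth Without Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dopico, Nicolai and Stern have shown that the consistent fixed points of the supervaluational Strong Kleene jump $\ssk$ are $\nat$-categorically axiomatized by a theory $\pk$, and that none of them is closed under the $\omega$-rule. They prove the two results separately, the second by cut elimination and an analysis of transfinite induction up to $\varepsilon_0$. We give a short, self-contained proof of both, in which the second follows from the first. Since $\pk$ has only two truth axioms, a sentence can say of itself that it is not true if these axioms hold. This sentence is valid in $\omega$-logic and belongs to no consistent fixed point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A truth predicate can be described by listing its laws or by constructing its admissible extensions. One test of whether two such descriptions agree is \emph{$\nat$-categoricity} \cite{FHKS}: the laws should hold in an expansion $(\nat,S)$ of the standard model of arithmetic just when $S$ is one of the admissible extensions. Kripke's Strong Kleene fixed points \cite{Kri} have an axiomatization that passes this test, whereas his supervaluational fixed points are too complex to have one. Stern \cite{Ste18} therefore introduced an intermediate jump, $\ssk$, which evaluates sentences by the Strong Kleene scheme and then closes the outcome under classical consequence in Peano arithmetic.

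Dopico, Nicolai and Stern \cite{DNS} corrected the original account of this jump. Their description of its fixed points has a positive and a negative half:
\begin{itemize}
\item a consistent set $S$ is a fixed point of $\ssk$ iff $(\nat,S)$ is a model of the theory $\pk$ \cite[Theorem 15]{DNS};
\item no consistent fixed point of $\ssk$ is closed under the $\omega$-rule \cite[Propositions 6 and 7]{DNS}.
\end{itemize}
Most of the work lies in the negative half. Their counterexample is an instance of transfinite induction up to $\varepsilon_0$, for a parametrized truth-teller or liar. To keep it out of the fixed point, they embed a Strong Kleene derivation and an arithmetical proof in an infinitary calculus, eliminate cuts with ordinal bounds, analyze the remaining cut between the two derivations, and invoke the lower bound on the height of cut-free proofs of transfinite induction.

We prove both halves (Theorems \ref{thm:cat} and \ref{thm:omega}) without this machinery. For the positive half we keep the idea of \cite{DNS}, and shorten its execution by treating Strong Kleene truth as classical truth of a translation, in the manner of Gilmore and Feferman \cite{Gil,Fef}. The consistency of $S$ then follows from the axioms and need not be assumed. Our main point is that \emph{the positive half implies the negative one}. Let $A$ be the conjunction of the two truth axioms of $\pk$, and take a sentence
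\[
\kappa\lra\neg(A\wedge\T\corn{\kappa}).
\]
A standard model of $A$ is given by a consistent fixed point, and so it satisfies every sentence that it calls true. No standard model can therefore satisfy $A\wedge\T\corn\kappa$. This means both that $\kappa$ belongs to no consistent fixed point and that $\kappa$ is valid in $\omega$-logic.

Relativizing a liar sentence to finitely many axioms is Montague's device \cite{Mon}, and the completeness of $\omega$-logic is due to Henkin and Orey \cite{Hen,Ore}. Diagonalization and the $\omega$-rule also meet in McGee's $\omega$-inconsistency theorem \cite{McG}; see \cite{Ste17}. What we add is the application to $\ssk$, which we have not found in the literature. No result of \cite{Ste18} or \cite{DNS} is used in the proofs. The arithmetical operators $\Theta$ and $\Theta^*$, also studied in \cite{DNS}, are not treated here.

Sections \ref{sec:prelim} and \ref{sec:ssk} fix notation and introduce the jump. Sections \ref{sec:cat} and \ref{sec:omega} prove the two theorems. The remaining material is supplementary: Section \ref{sec:uniform} exhibits one instance of the $\omega$-rule that fails in all consistent fixed points, and Section \ref{sec:sv} draws the consequences for supervaluational truth.

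\section{Preliminaries and notation}\label{sec:prelim}

We use the setting of \cite{DNS}. The language is that of arithmetic, with finitely many symbols for primitive recursive syntactic operations and a unary predicate $\T$. Its logical symbols are $\neg,\wedge,\vee,\forall,\exists$. The theory $\pat$ is Peano arithmetic with induction for all formulae of this language.

Expressions are identified with their codes. We write $\bar n$ for the numeral of $n$, $\corn\vphi$ for the numeral of $\vphi$, and $\corn{\vphi(\dot x)}$ for a term whose value at $n$ is the sentence $\vphi(\bar n)$. The quantifiers $\forall t$ and $\exists t$ range over closed terms, and $t^\circ$ is the value of $t$. Both the set of sentences and its arithmetical definition are denoted by $\Sent$. The formula $\Prf(p,y,x)$ is the usual representation of the primitive recursive relation `$y$ and $x$ are sentences and $p$ is a $\pat$-proof of $y\ra x$', and $\Imp(y,x)$ abbreviates $\exists p\,\Prf(p,y,x)$.

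For $S\subseteq\omega$, we write $S\vDash\vphi$ when $\vphi$ is classically true in the \emph{standard model} $(\nat,S)$. All standard models satisfy $\pat$. A set $S$ is
\begin{itemize}
\item \emph{consistent} if $S\subseteq\Sent$ and $S$ contains no pair $\vphi,\neg\vphi$;
\item \emph{classically sound} if $S\vDash\vphi$ for every sentence $\vphi\in S$;
\item \emph{closed under the $\omega$-rule} if it contains a sentence $\forall x\,\vphi(x)$ whenever it contains $\vphi(\bar n)$ for all $n$.
\end{itemize}
A formula is \emph{positive} if each occurrence of $\T$ in it lies under an even number of negations.

\section{Supervaluation-style truth}\label{sec:ssk}

The antiextension of a set $S$ is $S^-:=\{\vphi\in\Sent\mid\neg\vphi\in S\}\cup(\omega\setminus\Sent)$. It is defined in $(\nat,S)$ by the positive formula
\[
\F(x):=\T(\mrm{neg}(x))\vee\neg\Sent(x),
\]
where $\mrm{neg}$ stands for the operation of negating a formula.

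Given $\vphi$, drive all negations down to the atoms by the De Morgan laws and the cancellation of double negations, and then replace each literal $\neg\T s$ with $\F(s)$. Call the resulting positive formula $\vphi^+$. The classical truth conditions of $\vphi^+$ in $(\nat,S)$ are, clause for clause, the Strong Kleene truth conditions of $\vphi$ in $(\nat,S,S^-)$. So Stern's jump can be written as follows.

\begin{dfn}
For $S\subseteq\omega$, let
\begin{align*}
\sk(S)&:=\{\psi\in\Sent\mid S\vDash\psi^+\},\\
\ssk(S)&:=\{\vphi\in\Sent\mid\pat\vdash\psi\ra\vphi\text{ for some }\psi\in\sk(S)\}.
\end{align*}
By a \emph{fixed point} we mean a set $S$ with $\ssk(S)=S$.
\end{dfn}

As $\sk(S)$ is nonempty and closed under conjunction, $\ssk(S)$ is the deductive closure of $\pat\cup\sk(S)$. In particular, fixed points contain $\pat$ and are deductively closed.

\begin{lemma}\label{lem:basic}
Let $S$ be consistent. If $\vphi\in\ssk(S)$, then $S\vDash\vphi$. For positive sentences $\vphi$ the converse holds as well.
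\end{lemma}

\begin{proof}
Consistency gives $S\vDash\forall x(\F(x)\ra\neg\T x)$. The literals replaced in forming $\psi^+$ lie only under $\wedge,\vee,\forall,\exists$, so $S\vDash\psi^+\ra\psi$ for every sentence $\psi$. Hence $S$ satisfies $\pat\cup\sk(S)$ and all its consequences. If $\vphi$ is positive, no literal is replaced. Then $\vphi^+$ is logically equivalent to $\vphi$, and $S\vDash\vphi$ gives $\vphi\in\sk(S)\subseteq\ssk(S)$.
\end{proof}

Thus consistent fixed points are classically sound. They also exist. The jump is monotone because each $\psi^+$ is positive, and it preserves consistency by Lemma \ref{lem:basic}. Unions of chains preserve consistency too, so the least fixed point $\mrm I_{\mrm{ssk}}$, reached by iteration from $\varnothing$, is consistent.

\section{The $\nat$-categoricity of $\pk$}\label{sec:cat}

Let $K(x,P)$ be the formula saying that $x$ has one of the following forms and that the corresponding condition holds. Here $P$ is a placeholder for a formula, and $\mrm{True}_0$ is the arithmetical truth definition for arithmetical literals.
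\[
\begin{array}{ll@{\qquad\qquad}ll}
\text{form of }x&\text{condition}&\text{form of }x&\text{condition}\\ \hline
\text{arithmetical literal}&\mrm{True}_0(x)&\neg\neg\vphi&P(\vphi)\\
\T t&\T(t^\circ)&\neg\T t&\F(t^\circ)\\
\vphi\wedge\psi&P(\vphi)\wedge P(\psi)&\neg(\vphi\wedge\psi)&P(\neg\vphi)\vee P(\neg\psi)\\
\vphi\vee\psi&P(\vphi)\vee P(\psi)&\neg(\vphi\vee\psi)&P(\neg\vphi)\wedge P(\neg\psi)\\
\forall v\,\vphi&\forall t\,P(\vphi(t/v))&\neg\forall v\,\vphi&\exists t\,P(\neg\vphi(t/v))\\
\exists v\,\vphi&\exists t\,P(\vphi(t/v))&\neg\exists v\,\vphi&\forall t\,P(\neg\vphi(t/v))
\end{array}
\]
Following \cite{DNS}, who adapt a construction of Halbach \cite{Hal}, we diagonalize to obtain $\pi(x)$ with
\begin{equation}\label{eq:pi}
\pat\vdash\forall x\bigl(\pi(x)\lra K(x,P_\pi)\bigr),\qquad\text{where }P_\pi(u):=\T\corn{\pi(\dot u)}.
\end{equation}
The diagonal construction only substitutes an arithmetical term into a positive formula, so $\pi$ is positive.\footnote{The display in \cite[\S5]{DNS} omits the clauses for $\vee$ and $\exists$, and prints $\wedge$ and $\forall$ in the conditions for negated conjunctions and negated universal sentences. We use the intended Strong Kleene clauses, which Lemma 11 of that paper requires. We also make it explicit, through $\Imp$, that the axiom $\pkt$ concerns implications between sentences.}

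\begin{dfn}[\cite{DNS}]
The theory $\pk$ extends $\pat$ by two axioms:
\begin{align}
\tag{$\tb$}&\forall x\bigl(\T\corn{\pi(\dot x)}\lra\pi(x)\bigr),\\
\tag{$\pkt$}&\forall x\bigl(\T x\lra\exists y(\pi(y)\wedge\Imp(y,x))\bigr).
\end{align}
\end{dfn}

\begin{thm}\label{thm:cat}
For every $S\subseteq\omega$: $S\vDash\pk$ iff $S$ is a consistent fixed point of $\ssk$.
\end{thm}

\begin{proof}
Each side implies $S\vDash\tb$: the left trivially, and the right by Lemma \ref{lem:basic} for the positive sentences $\pi(\bar n)$. So we may assume $S\vDash\tb$.

Then \eqref{eq:pi} becomes $S\vDash\forall x(\pi(x)\lra K(x,\pi))$. By the table, $\pi(\corn\psi)$ and $\psi^+$ have the same truth value when $\psi$ is a literal. For any other sentence $\psi$, their truth values are obtained by the same clause from those for sentences with fewer logical symbols, since every number is the value of a closed term. By induction, $S\vDash\pi(\corn\psi)$ iff $\psi\in\sk(S)$. Hence $\pkt$ says in $(\nat,S)$ exactly that $S=\ssk(S)$.

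Finally, if $S=\ssk(S)$ then $S$ is consistent: it is deductively closed, and by $\tb$ it omits the false sentence $\pi(\corn{0=1})$.
\end{proof}

\begin{remark}
The variant $\pk^+$ of \cite{DNS} replaces $\tb$ with uniform disquotation for all positive formulae and adds the schema $\T$-Out. In a standard model these schemata say that a positive sentence is in $S$ iff it is true, and that $S$ is classically sound. The first implies $\tb$, and both hold in consistent fixed points by Lemma \ref{lem:basic}. So Theorem \ref{thm:cat} holds for $\pk^+$ too.
\end{remark}

\begin{remark}
If any $\nat$-categorical axiomatization will do, one can dispense with both $\pi$ and the induction. Take the biconditionals $\T\corn\vphi\lra\vphi$ for positive sentences $\vphi$, together with
\[
\forall x\bigl(\T x\lra\exists y(\T(y^+)\wedge\Imp(y,x))\bigr),
\]
where $y\mapsto y^+$ is the arithmetized translation. The biconditionals hold in consistent fixed points by Lemma \ref{lem:basic}. Whenever they hold, $\psi^+\in S$ iff $\psi\in\sk(S)$, and $S$ omits $0=1$. The displayed axiom then holds iff $S$ is a consistent fixed point. The advantage of $\pk$ is that its truth axioms are finite in number, which is what we use next.
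\end{remark}

\section{The failure of the $\omega$-rule}\label{sec:omega}

\begin{thm}\label{thm:omega}
For every consistent fixed point $S$ of $\ssk$ there is a formula $\vphi(x)$ such that $\vphi(\bar n)\in S$ for all $n\in\omega$, but $\forall x\,\vphi(x)\notin S$.
\end{thm}

We need two lemmas, neither of which mentions $\ssk$. The first is Montague's argument, applied to standard models.

\begin{lemma}\label{lem:kappa}
Let $A$ be a sentence such that every $X\subseteq\omega$ with $X\vDash A$ is classically sound. By the diagonal lemma, choose a sentence $\kappa$ with
\begin{equation}\label{eq:kappa}
\pat\vdash\kappa\lra\neg(A\wedge\T\corn\kappa).
\end{equation}
Then $\kappa$ is true in every standard model, and belongs to no $X$ with $X\vDash A$.
\end{lemma}

\begin{proof}
Both claims say that no $X$ satisfies $A\wedge\T\corn\kappa$. Such an $X$ would satisfy $\kappa$ by classical soundness, and $\neg\kappa$ by \eqref{eq:kappa}.
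\end{proof}

The second is the $\omega$-completeness theorem \cite{Hen,Ore}. We include the standard proof.

\begin{lemma}\label{lem:complete}
Let $U\supseteq\pat$ be a deductively closed set of sentences that is closed under the $\omega$-rule. Then $U$ contains every sentence that is true in all standard models.
\end{lemma}

\begin{proof}
Let $\chi_0$ be a sentence outside $U$, and list the formulae with at most $x$ free as $\vphi_0,\vphi_1,\dots$. Suppose $\chi_i\notin U$ has been chosen. It is logically equivalent to $\forall x\bigl(\chi_i\vee(\vphi_i(x)\wedge\neg\forall x\,\vphi_i)\bigr)$, so some instance
\[
\chi_{i+1}:=\chi_i\vee(\vphi_i(\bar n_i)\wedge\neg\forall x\,\vphi_i)
\]
is outside $U$. Each $\neg\chi_i$ is consistent with $U$ and implies its predecessors. By compactness, $U\cup\{\neg\chi_i\mid i\in\omega\}$ has a model $M$. The values of the numerals form a substructure of $M$ isomorphic to some $(\nat,X)$. Since $M\vDash\vphi_i(\bar n_i)\ra\forall x\,\vphi_i$ for every $i$, this substructure is elementary by the Tarski--Vaught test. Hence $X\nvDash\chi_0$.
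\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
Let $A$ be the conjunction of $\tb$ and $\pkt$. By Theorem \ref{thm:cat}, the sets satisfying $A$ are the consistent fixed points, and these are classically sound by Lemma \ref{lem:basic}. Lemma \ref{lem:kappa} yields a sentence $\kappa\notin S$ that is true in all standard models. As $S$ contains $\pat$ and is deductively closed, Lemma \ref{lem:complete} shows that $S$ is not closed under the $\omega$-rule.
\end{proof}

\section{A uniform counterexample}\label{sec:uniform}

The two results of \cite{DNS} are now proved. The argument given there also supplies a specific formula whose instances are theorems of $\pat$. This additional information can be read off from $\kappa$ as well. Doing so gives a second proof of Theorem \ref{thm:omega}, which does not use Lemma \ref{lem:complete}.

\begin{prop}\label{prop:uniform}
There is a formula $\rho(x)$ such that $\pat\vdash\rho(\bar n)$ for every $n$, while $\forall x\,\rho(x)$ belongs to no consistent fixed point.
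\end{prop}

\begin{proof}
Let $A$ be the conjunction of $\tb$, $\pkt$ and $\forall x(\F(x)\ra\neg\T x)$. The sets satisfying $A$ are still the consistent fixed points. Take $\kappa$ from Lemma \ref{lem:kappa}, and put
\[
\rho(x):=\forall y{<}x\;\forall p{<}x\;\neg\bigl(A\wedge\pi(y)\wedge\Prf(p,y,\corn\kappa)\bigr).
\]
Since $A$ includes $\pkt$, the sentence $\forall x\,\rho(x)$ implies $\neg(A\wedge\T\corn\kappa)$ in $\pat$, and so it implies $\kappa$. It therefore belongs to no consistent fixed point.

To prove the instances, we first note that for each formula $\psi(\vec v)$,
\begin{equation}\label{eq:out}
\pat+A\vdash\forall\vec t\,\bigl(\pi(\corn\psi(\vec t/\vec v))\ra\psi(\vec t^{\,\circ})\bigr).
\end{equation}
This is a metatheoretic induction on the number of logical symbols in $\psi$, using the equivalence $\pi(x)\lra K(x,\pi)$, which is provable from $\tb$. For literals, evaluation provably commutes with each fixed term, and the third conjunct of $A$ takes us from $\F(s)$ to $\neg\T s$. In every other case, apply the induction hypothesis to the condition in the table. For $\forall$ and $\neg\exists$ one also uses that, provably, each number is the value of its numeral.

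It suffices to show that, for all $m,k\in\omega$, $\pat$ refutes
\[
A\wedge\pi(\bar m)\wedge\Prf(\bar k,\bar m,\corn\kappa).
\]
If the last conjunct is false, $\pat$ refutes that conjunct. Otherwise $m$ is a sentence $\psi$ with $\pat\vdash\psi\ra\kappa$. Assume the conjunction and reason in $\pat$. By \eqref{eq:out} we obtain $\psi$, and hence $\kappa$. By $\pkt$ we obtain $\T\corn\kappa$. Together with $A$, these contradict \eqref{eq:kappa}.
\end{proof}

\section{Relations with supervaluational fixed points}\label{sec:sv}

A supervaluational jump sends $S$ to the set of sentences true in all standard models $(\nat,X)$ in which $X$ is an admissible extension of $S$. For the jump $\mrm{VB}$, admissibility means $S\subseteq X$ and $X\cap S^-=\varnothing$. Let $\mrm I_{\mrm{vb}}$ be its least fixed point. The separation obtained in \cite[\S\S7--8]{DNS} is witnessed directly by $\kappa$.

\begin{corollary}
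No consistent fixed point of $\ssk$ is a fixed point of a supervaluational jump. Moreover, $\mrm I_{\mrm{ssk}}\subsetneq\mrm I_{\mrm{vb}}$.
\end{corollary}

\begin{proof}
The sentence $\kappa$ from the proof of Theorem \ref{thm:omega} is true in all standard models. So it belongs to every value of every supervaluational jump, but to no consistent fixed point of $\ssk$.

Only the inclusion remains. If $S\subseteq X$ and $X\cap S^-=\varnothing$, then $X$ satisfies every literal in $\sk(S)$, hence all of $\sk(S)$ by induction, and hence all of $\ssk(S)$. Thus $\ssk(S)\subseteq\mrm{VB}(S)$. In particular $\ssk(\mrm I_{\mrm{vb}})\subseteq\mrm I_{\mrm{vb}}$, and monotonicity gives $\mrm I_{\mrm{ssk}}\subseteq\mrm I_{\mrm{vb}}$.
\end{proof}

\section{Conclusion}

The proof of Theorem \ref{thm:omega} used three properties of the consistent fixed points: they are deductively closed extensions of $\pat$, they are classically sound, and a single sentence characterizes them over $\nat$. By Lemmas \ref{lem:kappa} and \ref{lem:complete}, no class with these properties has a member closed under the $\omega$-rule. The failure thus depends neither on the ordinal of Peano arithmetic nor on the details of Strong Kleene evaluation. Any classically sound semantics whose truth sets are closed under classical $\omega$-logic must do without an $\nat$-categorical axiomatization by finitely many truth axioms.

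\begin{thebibliography}{FHKS15}

\bibitem[DNS25]{DNS}
P.~Dopico, C.~Nicolai and J.~Stern.
Supervaluation-style truth revisited.
arXiv:2510.01883, 2025.

\bibitem[Fef84]{Fef}
S.~Feferman.
Toward useful type-free theories.~I.
\emph{Journal of Symbolic Logic}, 49:75--111, 1984.

\bibitem[FHKS15]{FHKS}
M.~Fischer, V.~Halbach, J.~Kriener and J.~Stern.
Axiomatizing semantic theories of truth?
\emph{Review of Symbolic Logic}, 8:257--278, 2015.

\bibitem[Gil74]{Gil}
P.~C. Gilmore.
The consistency of partial set theory without extensionality.
In \emph{Axiomatic Set Theory}, Proceedings of Symposia in Pure Mathematics 13, Part II, pages 147--153. American Mathematical Society, 1974.

\bibitem[Hal09]{Hal}
V.~Halbach.
Reducing compositional to disquotational truth.
\emph{Review of Symbolic Logic}, 2:786--798, 2009.

\bibitem[Hen54]{Hen}
L.~Henkin.
A generalization of the concept of $\omega$-consistency.
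\emph{Journal of Symbolic Logic}, 19:183--196, 1954.

\bibitem[Kri75]{Kri}
S.~Kripke.
Outline of a theory of truth.
\emph{Journal of Philosophy}, 72:690--716, 1975.

\bibitem[McG85]{McG}
V.~McGee.
How truthlike can a predicate be? A negative result.
\emph{Journal of Philosophical Logic}, 14:399--410, 1985.

\bibitem[Mon63]{Mon}
R.~Montague.
Syntactical treatments of modality, with corollaries on reflexion principles and finite axiomatizability.
\emph{Acta Philosophica Fennica}, 16:153--167, 1963.

\bibitem[Ore56]{Ore}
S.~Orey.
On $\omega$-consistency and related properties.
\emph{Journal of Symbolic Logic}, 21:246--252, 1956.

\bibitem[Ste17]{Ste17}
J.~Stern.
A note on McGee's $\omega$-inconsistency result.
arXiv:1704.08283, 2017.

\bibitem[Ste18]{Ste18}
J.~Stern.
Supervaluation-style truth without supervaluations.
\emph{Journal of Philosophical Logic}, 47:817--850, 2018.

\end{thebibliography}

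\end{document}
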